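# Hypersequents, Weakening, and their Complexity: Tight Bounds from Independent Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hypersequent calculi provide cut-free proof systems for infinitely many substructural logics, and well-quasi-orders show that many of these logics are decidable.

Their complexity is only partly understood. Balasubramanian, Greati and Ramanayake (2026) proved an Ackermannian upper bound for the analytic calculi with exchange and either contraction or weakening. The bound is optimal for contraction, but its optimality for weakening has remained open. For the other knotted rules, the best general bound is hyper-Ackermannian.

We determine the worst-case complexity of these families. We erase derivations, keep a transition system on hypersequents, and exploit the independence of their components. We prove that deducibility in every analytic calculus with exchange and weakening is in Tower, hence primitive recursive, and that provability in one such calculus is Tower-complete. The same transition system gives an Ackermannian bound for all knotted rules, even under weak exchange, and a hyper-Ackermannian bound for weakening without exchange. Both bounds are attained.

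## 1 Introduction

> "[…] it is expected that the lower bounds for some $\mathcal P_3^\flat$-extensions would be hyper-Ackermannian."
>
> Galatos, Greati, Ramanayake and St. John, on logics with hypersequent calculi [GGRS25].

**Background.** Substructural logics extend the full Lambek calculus FL with axioms or with structural rules such as exchange, weakening and contraction. Many have no cut-free sequent calculus but do have a cut-free calculus of *hypersequents*, which are finite collections of sequents [A91]. Ciabattoni, Galatos and Terui showed how to turn a large class of axioms into *analytic* hypersequent rules [CGT08, CGT17].

For the basic sequent calculi, the complexity of deducibility from hypotheses is known. We use the classes $\mathsf{Tower}=\mathbf F_3$, $\mathsf{Ack}=\mathbf F_\omega$ and $\mathsf{HAck}=\mathbf F_{\omega^\omega}$ of [S16].

- With exchange and weakening ($\mathrm{FL_{ew}}$), it is $\mathsf{Tower}$-complete [LS15, T23].
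- With exchange and contraction ($\mathrm{FL_{ec}}$), it is $\mathsf{Ack}$-complete, even without hypotheses [U99].
- With weakening only ($\mathrm{FL_w}$), it is $\mathsf{HAck}$-complete [GR24].

The first bounds for hypersequents were larger. Proof search was shown to terminate by lifting a well-quasi-order from sequents to finite sets of sequents. This gives $\mathsf{HAck}$ for the analytic extensions of $\mathrm{FL_{ew}}$ and $\mathrm{FL_{ec}}$ [R20, BLR21], and for calculi with a knotted rule and weak exchange [GGRS25].

Balasubramanian, Greati and Ramanayake recently lowered the bound to $\mathsf{Ack}$ for provability in the analytic extensions of $\mathrm{FL_{ew}}$ and $\mathrm{FL_{ec}}$ [BGR26]. This settles the case of contraction and leaves two questions. Is some analytic extension of $\mathrm{FL_{ew}}$ really Ackermannian? And do hypersequents force hyper-Ackermannian complexity for some other knotted rule?

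**This article.** We answer both questions negatively.

Our method has parallels in the work of Montesi and Peressotti on linear logic and the $\pi$-calculus [MP21]. They type processes with *hyperenvironments*, a variant of hypersequents. They read derivations as states of a transition system and erase them to obtain a transition system on hyperenvironments alone. They also show that the bar between components expresses independence: components can be disentangled, and their actions do not interfere.

We use similar notions for decision problems. After erasure, underivability is witnessed by an invariant of a transition system. After disentanglement, that invariant is a set of single sequents. We then bound the description of this set, and never bound a proof search. Our results are as follows.

1. With exchange and weakening, deducibility in every analytic calculus is in $\mathsf{Tower}$, even when the rules are part of the input (Theorem 4.1). In particular, none of these calculi is $\mathsf{Ack}$-hard.
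2. Independence is the reason. If the components in the conclusion of a rule may share a variable, the underlying problem becomes $\mathsf{Ack}$-hard (Proposition 4.4).
3. One analytic rule makes provability $\mathsf{Tower}$-complete over $\mathrm{FL_{ew}}$ and $\mathsf{HAck}$-complete over $\mathrm{FL_w}$ (Theorem 5.1).
4. With a knotted rule and exchange or weak exchange, deducibility in every analytic calculus is in $\mathsf{Ack}$. With weakening and no form of exchange, it is in $\mathsf{HAck}$ (Theorem 6.1).

**Structure of the paper.** Section 2 presents the calculi and their transition systems, and Section 3 develops their metatheory. Section 4 treats exchange and weakening. Section 5 proves the lower bounds, and Section 6 extends the method to the other families. Related work is discussed in Section 7, and Section 8 concludes.

## 2 Hypersequent Calculi

### 2.1 Sequents and Rules

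**Sequents.** Formulas are built from propositional variables and the constants $1,0$ with the connectives $\cdot,\backslash,/,\wedge,\vee$. We write $\neg A$ for $A\backslash 0$. A *sequent* $\Gamma\Rightarrow\Pi$ consists of a word $\Gamma$ of formulas and a succedent $\Pi$, which is a formula or is empty.

A *context* $c$ is a sequent with one hole in its antecedent, and $c[\Gamma]$ is the result of filling the hole with $\Gamma$. We reserve $o$ for the context such that $o[\Gamma]$ is $\Gamma\Rightarrow$.

**Hypersequents.** A *hypersequent* ($\mathcal G,\mathcal H,\dots$) is a finite set of sequents, called its components. We write union as "$\mid$". A rule instance
$$P_1;\ \dots;\ P_n\ \rhd\ C_1\mid\dots\mid C_m$$
derives $\mathcal H\mid C_1\mid\dots\mid C_m$ from $\mathcal H\mid P_1,\ \dots,\ \mathcal H\mid P_n$, for any $\mathcal H$. We call the $P_i$ its premises and the $C_j$ its conclusions. External contraction is built in, and external weakening is admissible.

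**Logical rules.** Every calculus has the axioms $A\Rightarrow A$, $\ \Rightarrow 1$ and $0\Rightarrow$, the cut rule $\Gamma\Rightarrow A;\ c[A]\rhd c[\Gamma]$, and the following rules.

| Left | Right |
|---|---|
| $c[\,]\rhd c[1]$ | $o[\Gamma]\rhd\Gamma\Rightarrow 0$ |
| $c[A,B]\rhd c[A\cdot B]$ | $\Gamma\Rightarrow A;\ \Delta\Rightarrow B\rhd\Gamma,\Delta\Rightarrow A\cdot B$ |
| $\Gamma\Rightarrow A;\ c[B]\rhd c[\Gamma,A\backslash B]$ | $A,\Gamma\Rightarrow B\rhd\Gamma\Rightarrow A\backslash B$ |
| $\Gamma\Rightarrow A;\ c[B]\rhd c[B/A,\Gamma]$ | $\Gamma,A\Rightarrow B\rhd\Gamma\Rightarrow B/A$ |
| $c[A_i]\rhd c[A_1\wedge A_2]$ | $\Gamma\Rightarrow A;\ \Gamma\Rightarrow B\rhd\Gamma\Rightarrow A\wedge B$ |
| $c[A];\ c[B]\rhd c[A\vee B]$ | $\Gamma\Rightarrow A_i\rhd\Gamma\Rightarrow A_1\vee A_2$ |

**Structural rules.** Variables $X,Y,\dots$ range over words of formulas. The following format is that of [CGT08, CGT17].

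**Definition 2.1 (Analytic rule).** A structural rule is *analytic* if its conclusions are $c_1[\xi_1]\mid\dots\mid c_m[\xi_m]$, where:

- each $c_j$ is either $o$ or a context variable used in no other conclusion;
- the $\xi_j$ are words of variables, and no variable occurs twice in $\xi_1\cdots\xi_m$;
- each premise is $c[\eta]$, with $c\in\{o,c_1,\dots,c_m\}$ and $\eta$ a word in the variables of $\xi_1\cdots\xi_m$.

An *analytic calculus* consists of the logical rules and a finite set $R$ of analytic rules.

Let $u,v$ be words of variables such that every variable of $v$ occurs in $u$. The inequality $u\le v$ determines an analytic rule. Its conclusion is $c[u']$, where $u'$ renames the occurrences in $u$ into distinct copies. Its premises are all $c[v']$, where $v'$ replaces each occurrence of a variable in $v$ by one of its copies. If $R$ has this rule, we say that $R$ *contains* $u\le v$. Giving all copies of each variable the same value yields $c[v]\rhd c[u]$.

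*Exchange* is $xy\le yx$ and *weakening* is $x\le1$. A *knotted* rule is $x^m\le x^n$ with $m\ge1$ and $m\ne n$; contraction is the case $x\le x^2$. The calculi $\mathrm{FL_w}$ and $\mathrm{FL_{ew}}$ also have right weakening, $o[X]\rhd c[X]$, which our upper bounds do not require.

**Example 2.2.** Avron's communication rule is $c_1[Y];\ c_2[X]\rhd c_1[X]\mid c_2[Y]$. Adding it to $\mathrm{FL_{ew}}$ gives the fuzzy logic MTL.

**Problems.** *Deducibility* asks whether a hypersequent $\mathcal G$ is derivable when the members of a finite set $S$ of hypersequents are added as rules without premises. We then write $S\vdash_R\mathcal G$. *Provability* is the case $S=\emptyset$.

**Models.** An *FL-algebra* is a residuated lattice with an arbitrary constant $0$ [GJKO07]. Under a valuation, $\Gamma\Rightarrow\Pi$ holds if the product of $\Gamma$ is below $\Pi$, where an empty succedent denotes $0$. A hypersequent holds if one of its components does.

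An algebra *satisfies* an analytic rule if the following is true for all values of the variables and all elements $w_c$ assigned to the context variables, with $w_o=0$: if $\eta\le w_c$ for every premise $c[\eta]$, then $\xi_j\le w_{c_j}$ for some $j$. By residuation, a sequent $c[\Gamma]$ holds exactly when the product of $\Gamma$ is below an element determined by $c$. Hence derivations are sound in the algebras that satisfy $R$.

### 2.2 From Derivations to Transitions

A derivation can be seen as a state that moves to its immediate subderivations, with its last rule as the label. As in [MP21], we erase the derivations and keep the resulting moves between hypersequents. We first describe the rules in a form that forgets the meaning of formulas.

**Definition 2.3 (Specification).** Let $\Phi$ and $Q$ be finite sets. A *sequent* over them is a pair in $\Phi^*\times Q$. A *pattern* is a pair $(\pi,q)$, where $q\in Q$ and $\pi$ is a word of letters from $\Phi$ and variables. A *specification* is a finite set of clauses
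$$P_1;\dots;P_n\rhd C_1\mid\dots\mid C_m$$
made of patterns. An *instance* of a clause substitutes words of $\Phi^*$ for its variables. The specification is *independent* if no variable occurs in two different conclusions of one clause.

Given $R$, $S$ and $\mathcal G$, let $\Phi$ be the set of subformulas of $S$ and $\mathcal G$. Let $Q$ consist of $\Phi$ and the empty succedent. The specification $\Sigma(R,S,\mathcal G)$ contains the hypotheses and all rules of the calculus, including axioms and cut, with their formulas instantiated in every way that stays within $\Phi$. Each context variable is replaced by two fresh variables around the hole and a succedent from $Q$, in every possible way.

This specification is computable in exponential time. By inspection of the logical rules and Definition 2.1, it is independent.

**Definition 2.4 (Transition system).** The states of the transition system of a specification are the finite sets of sequents. Its labels are the instances of clauses. An instance $l$ is *enabled* at $\mathcal H$ if all its conclusions belong to $\mathcal H$. In that case $\mathcal H\xrightarrow{l}\mathcal H\mid P$ for each premise $P$ of $l$.

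An *invariant* is a set $I$ of states such that, whenever $\mathcal H\in I$ and $l$ is enabled at $\mathcal H$, some $l$-transition from $\mathcal H$ ends in $I$.

In particular, no axiom is enabled at a state of an invariant.

## 3 Metatheory

### 3.1 Disentanglement

The transition system reflects derivability in the following sense.

**Lemma 3.1 (Fidelity).** The states $\mathcal H$ with $S\nvdash_R\mathcal H$ form an invariant of $\Sigma(R,S,\mathcal G)$.

*Proof.* Let $l$ be enabled at $\mathcal H$. If $\mathcal H\mid P$ is derivable for every premise $P$ of $l$, then applying $l$ derives $\mathcal H$. ∎

An invariant is a set of sets of sequents. We can replace it by a condition on each component separately.

**Definition 3.2 (Closed set).** A set $U$ of sequents is *closed* if every instance with all premises in $U$ has some conclusion in $U$. It *avoids* $\mathcal G$ if $U\cap\mathcal G=\emptyset$.

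**Lemma 3.3 (Disentanglement).** In any specification, $\mathcal G$ belongs to an invariant if and only if some closed set avoids $\mathcal G$.

*Proof.* If $U$ is closed, the states that it avoids form an invariant.

Conversely, let $\mathcal G$ belong to an invariant $I$. List the instances as $l_0,l_1,\dots$, with each occurring infinitely often, and put $\mathcal H_0=\mathcal G$. If $l_n$ is enabled at $\mathcal H_n$, let $\mathcal H_{n+1}\in I$ be an $l_n$-successor. Otherwise let $\mathcal H_{n+1}=\mathcal H_n$.

Let $U$ be the complement of the increasing union $\bigcup_n\mathcal H_n$. It avoids $\mathcal G$. An instance with no conclusion in $U$ is enabled from some stage on, so one of its premises is eventually added and lies outside $U$. Thus $U$ is closed. ∎

**Example 3.4.** Take the calculus of Example 2.2 and the goal $p\Rightarrow p\cdot p$. Give weight $1$ to $p$, and weight $2$ to $p\cdot p$ and to the empty succedent. The sequents whose antecedent weighs at least as much as their succedent form a closed set that avoids the goal. For an instance of communication with both premises in this set, the first conclusion belongs to it if $X$ weighs at least as much as $Y$, and the second does otherwise.

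### 3.2 Relation to Residuated Lattices

A closed set mentions only formulas from $\Phi$, whereas a derivation may cut on any formula. The standard phase construction bridges this gap [OT99, GJ13, CGT17].

**Theorem 3.5.** The following are equivalent.

1. $S\nvdash_R\mathcal G$.
2. Some closed set of $\Sigma(R,S,\mathcal G)$ avoids $\mathcal G$.
3. In some FL-algebra satisfying $R$, some valuation makes all of $S$ hold and $\mathcal G$ fail.

*Proof.* Lemmas 3.1 and 3.3 give (1)⇒(2), and soundness gives (3)⇒(1).

For (2)⇒(3), let $U$ be the closed set. For a context $c$ over $\Phi$, put $\|c\|=\{\Gamma\in\Phi^*: c[\Gamma]\in U\}$. Call any intersection of such sets a *fact*, and let $\gamma Z$ be the least fact containing $Z$. Contexts are closed under adding words on either side of the hole, so $\gamma$ is a nucleus. The facts therefore form an FL-algebra [GJ13], with
$$M\wedge N=M\cap N,\quad M\vee N=\gamma(M\cup N),\quad M\cdot N=\gamma(MN),\quad 1=\gamma\{\varepsilon\},\quad 0=\|o\|,$$
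and with the residuals of languages.

For $A\in\Phi$, let $\|A\|$ be the fact $\{\Gamma:(\Gamma\Rightarrow A)\in U\}$. Closure under identity and cut gives $\|A\|=\gamma\{A\}$. Set $v(p)=\|p\|$ for $p\in\Phi$.

We claim that $v(A)=\|A\|$ for all $A\in\Phi$, by induction on $A$. In each case the left rule gives $A\in v(A)$ and the right rule gives $v(A)\subseteq\|A\|$. Here the axioms $0\Rightarrow$ and $\Rightarrow1$ count as a left and a right rule. For example, the left rule for $\backslash$ puts $\Gamma,A\backslash B\Rightarrow B$ in $U$ for all $\Gamma\in\|A\|$, so $A\backslash B\in\|A\|\backslash\|B\|$. Conversely, $\Gamma\in\|A\|\backslash\|B\|$ puts $A,\Gamma\Rightarrow B$ in $U$, so $\Gamma\in\|A\backslash B\|$.

It follows that the product of a word $\Gamma\in\Phi^*$ is $\gamma\{\Gamma\}$. Hence a sequent over $\Phi$ holds exactly when it belongs to $U$. Thus $S$ holds and $\mathcal G$ fails.

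It remains to check the rules in $R$. Assign facts to the variables and context variables of a rule, and suppose that $\xi_j\not\le w_{c_j}$ for every $j$. For each $j$, we can choose a word $\sigma X$ in the value of each variable $X$ of $\xi_j$, and a context $\sigma c_j$, such that
$$w_{c_j}\subseteq\|\sigma c_j\|\qquad\text{and}\qquad \sigma\xi_j\notin\|\sigma c_j\|.$$
We take $\sigma o=o$. The choices are compatible because no variable occurs twice in the conclusions.

The instance given by $\sigma$ has no conclusion in $U$. So $\sigma\eta\notin\|\sigma c\|$ for some premise $c[\eta]$. Since $\sigma\eta$ belongs to the value of $\eta$, we get $\eta\not\le w_c$. ∎

## 4 Exchange and Weakening

**Theorem 4.1.** For analytic calculi that contain exchange and weakening, deducibility is in $\mathsf{Tower}$, even when $R$ is part of the input.

We prove the theorem by shrinking an arbitrary closed set until it has a small description.

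### 4.1 Limits

Under exchange, closed sets are invariant under permutations of antecedents. We therefore identify words with vectors in $\mathbb N^k$, where $k=|\Phi|$, and substitute vectors for variables. Sequents are compared by $(x,q)\le(y,q')$ if $x\le y$ coordinatewise and $q=q'$. Under weakening, every closed set is upward closed.

Fix $\kappa\ge2$ that bounds the length of every pattern. If all variables of a pattern have value at most $T\ge1$ in some coordinate, then the pattern has value at most $\kappa T$ in that coordinate.

A *limit* is an element $u$ of $(\mathbb N\cup\{\omega\})^k\times Q$, and the order extends to limits. The *rank* of $u$ is its number of finite coordinates. We write $u[t]$ for the sequent obtained by replacing each $\omega$ with $t$.

An upward closed set $U$ *meets* $u$ if $s\le u$ for some $s\in U$. Equivalently, the threshold
$$\theta_U(u)=\min\{t: u[t]\in U\}$$
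is finite, where $\min\emptyset=\infty$.

**Definition 4.2.** An upward closed set $U$ is *$(i,t)$-bounded* if $u[t]\in U$ for every limit $u$ of rank less than $i$ that $U$ meets.

Every upward closed set is $(0,1)$-bounded, and the property is preserved when $t$ increases.

### 4.2 Non-interference

The next lemma discards the limits whose thresholds are too large. Its proof alters each conclusion of an instance separately, and independence ensures that the alterations do not interfere.

**Lemma 4.3 (Shrinking).** Consider an independent specification. Let $U$ be closed, upward closed and $(i,t)$-bounded, with $i<k$ and $t\ge1$. Then some $U'\subseteq U$ is closed, upward closed and $(i+1,T)$-bounded, where
$$T\le t\cdot\kappa^{|Q|(t+1)^k}.$$

*Proof.* Let $B$ be the set of limits of rank exactly $i$ whose finite coordinates are all less than $t$. Then $|B|\le|Q|(t+1)^k$.

The intervals $(\kappa^jt,\kappa^{j+1}t]$ for $0\le j\le|B|$ are disjoint. So one of them, say $(T,\kappa T]$, contains no threshold $\theta_U(u)$ with $u\in B$. Define
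$$D=\{u\in B:\theta_U(u)>T\},\qquad U'=\{s\in U: s\not\le u\text{ for all }u\in D\}.$$
The set $U'$ is upward closed. By the choice of $T$,
$$u[\kappa T]\notin U\quad\text{for all }u\in D.\tag{1}$$

*Boundedness.* Let $u$ have rank at most $i$, and let $s\le u$ with $s\in U'$. We first show that $u[T]\in U$.

- If $u$ has rank less than $i$, then $u[t]\in U$ by assumption, and $t\le T$.
- If $u$ has rank $i$ and a finite coordinate that is at least $t$, replace that coordinate by $\omega$ to obtain $u^+$. This limit has rank $i-1$ and lies above $s$, so $u^+[t]\in U$. Moreover $u^+[t]\le u[T]$.
- Otherwise $u\in B$. Since $s\in U'$, we have $u\notin D$, so $\theta_U(u)\le T$.

Now suppose that $u[T]\le w$ for some $w\in D$. The finite coordinates of $w$ are less than $T$, so $w$ has $\omega$ wherever $u$ does. Then $s\le u\le w$, which contradicts $s\in U'$. Hence $u[T]\in U'$, and $U'$ is $(i+1,T)$-bounded.

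*Closure.* Suppose that a substitution $\sigma$ puts all premises of some clause in $U'$ and none of its conclusions. Call a conclusion $C_j$ *lost* if $\sigma C_j\in U$. For each lost conclusion choose $w_j\in D$ with $\sigma C_j\le w_j$. Let $J_j$ be the set of the $k-i$ coordinates where $w_j$ is $\omega$.

Define $\sigma'$ as follows. If $X$ occurs in a lost conclusion $C_j$, set the coordinates of $\sigma X$ in $J_j$ to $T$ and keep the others. Leave all other variables unchanged. This is well defined by independence.

No conclusion of the new instance belongs to $U$. Indeed, a conclusion that is not lost is unchanged, again by independence. A lost conclusion $C_j$ is unchanged outside $J_j$ and is at most $\kappa T$ on $J_j$. So $\sigma'C_j\le w_j[\kappa T]$, and (1) gives $\sigma'C_j\notin U$.

Every premise $P$ of the new instance belongs to $U$. This is clear if $P$ shares no variable with a lost conclusion. Otherwise, let $J$ be the union of the sets $J_j$ over the lost conclusions with which it shares a variable. Let $u$ be $\sigma P$ with the coordinates in $J$ replaced by $\omega$. Then $u$ has rank at most $i$ and lies above $\sigma P\in U'$, so $u[T]\in U'$. The sequent $\sigma'P$ agrees with $u$ outside $J$ and is at least $T$ on $J$. Therefore $\sigma'P\ge u[T]$, and $\sigma'P\in U$.

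This contradicts the closure of $U$. ∎

*Proof of Theorem 4.1.* Put $t_0=1$ and $t_{i+1}=t_i\cdot\kappa^{|Q|(t_i+1)^k}$, and let $t=t_k$. If some closed set avoids $\mathcal G$, then $k$ applications of Lemma 4.3 give a closed, $(k,t)$-bounded set $U$ that avoids $\mathcal G$.

Write $\bar s$ for the sequent $s$ with all coordinates truncated at $t$. We claim that
$$s\in U\iff\bar s\in U.\tag{2}$$
The direction from right to left is upward closure. For the other, suppose that $s\in U$ and $s\neq\bar s$. Replace the coordinates of $s$ that exceed $t$ by $\omega$. The resulting limit $u$ has rank less than $k$, so $\bar s=u[t]\in U$.

The algorithm enumerates all sets with property (2), each given by a subset of $\{0,\dots,t\}^k\times Q$. For each one it tests closure and avoidance of $\mathcal G$. Truncating the values of the variables does not change the truncated value of a pattern, so it suffices to test substitutions with values in $\{0,\dots,t\}^k$. By Theorem 3.5, $S\vdash_R\mathcal G$ exactly when no set passes both tests.

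The running time is elementary in $t$ and the input size. The number $t$ is bounded by a tower of exponentials whose height is linear in the input size. ∎

**Remark.** By (2), every fact in the proof of Theorem 3.5 is determined by truncated vectors. So a failed deduction has a countermodel with at most $2^{(t+1)^k}$ elements.

### 4.3 Dependent Components

Independence cannot be dropped, because a variable shared by two conclusions implements a zero test.

A *lossy counter machine* has finitely many control states, instructions that increment, decrement or test a counter for zero, and counters that may decrease spontaneously. Deciding whether it can reach a control state $q_f$ from $(\vec0,q_0)$ is $\mathsf{Ack}$-hard [Sc10].

**Proposition 4.4.** For specifications with exchange and weakening that need not be independent, deciding whether a closed set avoids a given state is $\mathsf{Ack}$-hard.

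*Proof.* Given a machine with $k$ counters, take $\Phi=\{a_1,\dots,a_k\}$. Let $Q$ consist of the control states and new elements $r_1,\dots,r_k$. Besides exchange and weakening, use these clauses:

- $\rhd\,(X,q_f)$;
- $(Xa_j,q')\rhd(X,q)$ for an increment of counter $j$ from $q$ to $q'$;
- $(X,q')\rhd(Xa_j,q)$ for a decrement;
- $(X,q')\rhd(X,q)\mid(X,r_j)$ for a zero test;
- $(Xa_i,r_j)\rhd(X,r_j)$ for all $i\ne j$.

Let $\mathcal G=(\vec0,q_0)\mid(\vec0,r_1)\mid\dots\mid(\vec0,r_k)$.

Suppose that a closed set $U$ avoids $\mathcal G$. By the last clauses, $(x,r_j)\notin U$ whenever $x_j=0$. Induction on the length of runs then shows that $U$ contains every configuration that can reach $q_f$. So $(\vec0,q_0)$ cannot reach $q_f$.

Conversely, suppose that it cannot. The configurations that can reach $q_f$, together with all $(x,r_j)$ such that $x_j>0$, form a closed set that avoids $\mathcal G$. ∎

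## 5 Lower Bounds for Provability

Theorem 4.1 is optimal for deducibility because of $\mathrm{FL_{ew}}$ itself. However, provability in $\mathrm{FL_{ew}}$ and in $\mathrm{FL_w}$ is only PSPACE-complete [HT11]. We now show that one analytic rule lets a formula express its own hypotheses:
$$o[Y,Y];\ \ c[X]\ \ \rhd\ \ o[X,Y]\mid c[\,].\tag{d}$$

**Theorem 5.1.** Provability is $\mathsf{Tower}$-complete in $\mathrm{FL_{ew}}+(\mathrm d)$ and $\mathsf{HAck}$-complete in $\mathrm{FL_w}+(\mathrm d)$.

The upper bounds follow from Theorems 4.1 and 6.1. For hardness we use two known results.

**Fact 5.2.** Deducibility in $\mathrm{FL_{ew}}$ is $\mathsf{Tower}$-hard already for implicational formulas [T23]. Deducibility in $\mathrm{FL_w}$ is $\mathsf{HAck}$-hard already for the multiplicative fragment [GR24].

*Proof of Theorem 5.1.* In this proof, an *algebra* is an FL-algebra with greatest element $1$ and least element $0$. For $\mathrm{FL_{ew}}$ we also require commutativity, which all constructions below preserve. An algebra satisfies (d) exactly when
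$$y^2=0\quad\text{implies}\quad xy=0\ \text{ or }\ x=1.\tag{3}$$

Write $H\models B$ if every valuation in an algebra that sends $H$ to $1$ also sends $B$ to $1$. Sequent hypotheses can be written as formulas and conjoined. By Fact 5.2, deciding $H\models B$ therefore has the required hardness for formulas without $\vee$.

*Removing $0$.* Let $C^z$ be $C$ with $0$ replaced by a fresh variable $z$. Replace $B$ by $B^z$. Replace $H$ by the conjunction of $H^z$ and all $z\backslash C^z$, where $C$ ranges over the subformulas of $H$ and $B$.

A countermodel to the old instance refutes the new one with $z=0$. Conversely, take a countermodel to the new instance and restrict it to the elements above $z$. With product $xy\vee z$, least element $z$ and the other operations unchanged, these elements form an algebra. In it, each subformula $C$ takes the former value of $C^z$, so the old instance is refuted. We may thus assume that $H$ and $B$ contain neither $\vee$ nor $0$.

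*The reduction.* For a fresh variable $q$, let
$$N=q\wedge\neg q,\qquad F=B\vee\neg(H\cdot N).$$
We show that $H\models B$ if and only if $\Rightarrow F$ is provable with (d).

Suppose that $H\models B$, and take a valuation in an algebra satisfying (3). We have $N^2=0$. So either $H\cdot N=0$, or $H=1$ and hence $B=1$. In both cases $F=1$. By Theorem 3.5, $\Rightarrow F$ is provable.

Conversely, let $v$ be a valuation in an algebra $\mathbf A$ with $v(H)=1_{\mathbf A}\ne v(B)$. Add three new elements to $\mathbf A$, ordered by
$$\bot<g<a<e\qquad\text{for all }a\in A.$$
Let $e$ be the unit, keep the products within $A$, and let all remaining products be $\bot$. This multiplication is associative and monotone. It is also residuated. The residual $x\backslash y$ is:

- $e$ if $x\le y$;
- $y$ if $x=e$;
- the old residual if $x,y\in A$ and $x\not\le y$;
- $g$ if $x\in A$ and $y\in\{\bot,g\}$;
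- $1_{\mathbf A}$ if $x=g$ and $y=\bot$.

The other residual is symmetric. Interpreting $0$ as $\bot$ gives an algebra. It satisfies (3), since the elements with square $\bot$ are $\bot$ and $g$, and $xg=\bot$ for all $x\ne e$.

Let $\iota$ send $1_{\mathbf A}$ to $e$ and fix the rest of $A$. It preserves the unit, products, meets and both residuals. Consider the valuation $\iota\circ v$, modified to send $q$ to $g$. It gives $H$ the value $e$, gives $B$ a value in $A$, and gives $N$ the value $g\wedge1_{\mathbf A}=g$. Hence $\neg(H\cdot N)$ and $F$ both have value $1_{\mathbf A}<e$, and $\Rightarrow F$ is not provable. ∎

**Remark.** The logic of $\mathrm{FL_{ew}}+(\mathrm d)$ is axiomatised over $\mathrm{FL_{ew}}$ by $p\vee\neg(p\cdot(q\wedge\neg q))$. This formula follows from (3). Conversely, it implies (3) whenever $1$ is join-irreducible, which is the case in every subdirectly irreducible $\mathrm{FL_{ew}}$-algebra [GJKO07].

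## 6 Knotted Rules and Weak Exchange

A *weak exchange* identity has the form
$$x\,y_1\,x\,y_2\cdots y_r\,x=x^{\alpha_0}\,y_1\,x^{\alpha_1}\,y_2\cdots y_r\,x^{\alpha_r},\tag{4}$$
where $\alpha_0+\dots+\alpha_r=r+1$ and not all $\alpha_i$ equal $1$ [CG15]. A calculus contains it if it contains both inequalities.

**Theorem 6.1.** The following bounds hold for deducibility in analytic calculi, even when $R$ is part of the input.

1. If $R$ contains a knotted rule, and exchange or weak exchange, the problem is in $\mathsf{Ack}$.
2. If $R$ contains weakening, the problem is in $\mathsf{HAck}$.

The first bound is attained by $\mathrm{FL_{ec}}$ and the second by $\mathrm{FL_w}$. Since Lemma 3.3 has removed sets of sequents from the problem, a well-quasi-order on single sequents suffices to prove both.

### 6.1 Regular Closed Sets

Let $\sqsubseteq$ be a well-quasi-order on $\Phi^*$, extended to sequents by requiring equal succedents. Call it *regular* if a deterministic automaton for ${\uparrow}w=\{w':w\sqsubseteq w'\}$ is computable in elementary time from $w$ and the input. A sequence $s_0,s_1,\dots$ is *bad* if $s_i\not\sqsubseteq s_j$ whenever $i<j$. Let $N$ be the input size, and let $|s|$ be the length of the antecedent of $s$.

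**Lemma 6.2.** Let $\sqsubseteq$ be regular. Suppose that all closed sets are upward closed, or that all are downward closed. There is an increasing elementary function $f$ with the following property.

If some closed set avoids $\mathcal G$, then there is a bad sequence $s_0,\dots,s_{n-1}$ with $|s_i|\le f^{i+1}(N)$ such that the following set is closed and avoids $\mathcal G$:

- ${\uparrow}\{s_0,\dots,s_{n-1}\}$ in the upward case;
- the complement of ${\uparrow}(\mathcal G\cup\{s_0,\dots,s_{n-1}\})$ in the downward case.

Closure of a set of either form can be tested in time elementary in $N$ and the size of the sequence.

*Proof.* Let $V$ be the upward closure of a set of sequents of length at most $\ell$, where $\ell\ge N$. There are at most exponentially many such sequents. The product of their automata therefore has a transition monoid $M$ of size elementary in $\ell$.

Membership of $(w,q)$ in $V$ depends only on $q$ and the image of $w$ in $M$. Each element of $M$ is the image of a word shorter than $|M|$. So if $V$ or its complement is not closed, some instance that substitutes only such words witnesses the failure. This gives the closure test. The sequents of that instance have length at most $f(\ell)$, for a fixed increasing elementary $f$ with $f(\ell)>\ell$.

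Now let $U$ be closed and avoid $\mathcal G$.

In the upward case, we maintain $V={\uparrow}\{s_0,\dots,s_{i-1}\}\subseteq U$, starting from the empty set. If $V$ is not closed, take a short instance with all premises and no conclusion in $V$. Its premises lie in $U$, so it has a conclusion $s_i\in U\setminus V$.

In the downward case, we maintain that $V={\uparrow}(\mathcal G\cup\{s_0,\dots,s_{i-1}\})$ is disjoint from $U$. If the complement of $V$ is not closed, take a short instance with all conclusions and no premise in $V$. It has no conclusion in $U$, so it has a premise $s_i\notin U\cup V$.

In both cases the sequence is bad and satisfies the length bounds. It must stop, and it stops at the required closed set. ∎

We use the following length theorems, stated in terms of the fast-growing functions of [S16].

**Fact 6.3 ([FFSS11, SS11, S16]).** Fix an increasing elementary function $f$, and consider bad sequences whose $i$-th element has size at most $f^i(n)$.

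1. In $\mathbb N^k$ with $k\le n$, under the product order, their length is at most $F_\omega(p(n))$ for a primitive recursive $p$.
2. In the words over at most $n$ letters, under the scattered subword order, their length is at most $F_{\omega^\omega}(p(n))$ for a multiply recursive $p$.

### 6.2 An Order for Weak Exchange

Cardona and Galatos observed that (4) lets one gather the occurrences of a letter into boundedly many places [CG15]. We need this gathering to be performed by a finite automaton. Write $|w|_x$ for the number of occurrences of the letter $x$ in $w$.

**Lemma 6.4.** Let $R$ contain a knotted rule $x^m\le x^n$, and exchange or weak exchange. One can compute in elementary time a deterministic automaton over $\Phi$ with the following property. Define $w\sqsubseteq w'$ to mean that $w$ and $w'$ reach the same state and $|w|_x\le|w'|_x$ for all $x$. Then all closed sets are upward closed if $m>n$, and downward closed if $m<n$.

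*Proof.* Exchange implies $xyx=x^2y$. So in either case closed sets are invariant under the congruence $\equiv$ generated by some identity (4). An *$x$-block* of a word is a maximal nonempty factor consisting of the letter $x$.

*Gathering.* Suppose that a word has $r+1$ $x$-blocks. Choose one occurrence in each and apply (4) from left to right. This *step* changes the length of the $i$-th block by $\alpha_i-1$. Some $\alpha_i$ is $0$, so repeating the step eventually empties a block. Blocks of other letters can only merge.

*Inserting.* For some $j$ with $1\le j\le r$, the number $\delta=|\alpha_0+\dots+\alpha_{j-1}-j|$ is positive. Make all $y_i$ except $y_j$ empty in (4), and multiply both sides by suitable powers of $x$. This gives
$$x^{r+1+\delta}\,y\,x^{r+1}\equiv x^{r+1}\,y\,x^{r+1+\delta}.\tag{5}$$

Let $d=\delta\,|m-n|$. For $\nu\in\mathbb N^\Phi$, let $u\oplus\nu$ be obtained from $u$ by inserting $x^{d\nu_x}$ into an $x$-block of length at least $r+1$, for each $x$ with $\nu_x>0$. We use this notation only when such blocks exist. By (5), the choice of blocks does not matter up to $\equiv$.

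Suppose that a gathering step takes $u$ to $u'$, and that each $x$ with $\nu_x>0$ has a block of length at least $r+2$ in $u$. Insert into those blocks and perform the same step. The blocks still have length at least $r+1$ in $u'$, so
$$u\oplus\nu\equiv u'\oplus\nu.\tag{6}$$

*The automaton.* Put $L=(r+1)(r+2+m+n+d)$. A word with at most $r+1$ $x$-blocks and at least $L$ occurrences of $x$ has an $x$-block of length at least $r+2+m+n+d$.

The states are the words in which every letter has at most $r$ blocks and fewer than $L+d$ occurrences. The initial state is the empty word. On reading $x$, the automaton:

1. appends $x$;
2. gathers, if there are now $r+1$ $x$-blocks;
3. deletes $x^d$ from a longest $x$-block, if there are now $L+d$ occurrences of $x$.

If $w$ reaches the state $u$, then $w\equiv u\oplus\nu$, where $d\nu_x=|w|_x-|u|_x$ and $|u|_x\ge L$ whenever $\nu_x>0$. This follows by induction on $w$. Appending commutes with insertion, gathering is covered by (6), and a deletion increases $\nu_x$ by one.

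Finally, let $w\sqsubseteq w'$. Then $w\equiv u\oplus\nu$ and $w'\equiv u\oplus\nu'$ with $\nu\le\nu'$. The word $u\oplus\nu'$ arises from $u\oplus\nu$ by lengthening blocks of length at least $\min(m,n)$ by multiples of $|m-n|$. By the rule $c[x^n]\rhd c[x^m]$, membership in a closed set is preserved by such lengthening if $m>n$, and by the reverse operation if $m<n$. ∎

*Proof of Theorem 6.1.* For (1), use the order of Lemma 6.4. It is regular, since an automaton for ${\uparrow}w$ only needs to count each letter $x$ up to $|w|_x$ in addition to tracking the state.

Number the pairs of an automaton state and a succedent by $1,\dots,K$, where $K$ is elementary in $N$. Map a sequent whose pair has number $j$ to its vector of letter counts followed by $(j,K-j)$. This map sends bad sequences to bad sequences of $\mathbb N^{|\Phi|+2}$. So the order is a well-quasi-order, and Fact 6.3(1) bounds the sequence of Lemma 6.2.

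For (2), use the scattered subword order. It is regular, and weakening makes closed sets upward closed. Writing each succedent as a fresh final letter, we can apply Fact 6.3(2).

In both cases, enumerate all sequences within these bounds and test whether the associated set is closed and avoids $\mathcal G$. This decides deducibility by Theorem 3.5 and Lemma 6.2. The running time is primitive recursive in $N$ and the bound on the length of the sequence. Both $\mathsf{Ack}$ and $\mathsf{HAck}$ absorb such overhead [S16]. ∎

## 7 Related Work

The closest result is that of Balasubramanian, Greati and Ramanayake [BGR26]. They arrange backward proof search so that the components of a hypersequent form a bad sequence, and they use Karp–Miller acceleration for weakening. The insight that the powerset order can be avoided is theirs. Theorem 6.1 extends their bound to deducibility, to all knotted rules and to weak exchange, improving the bounds of [GGRS25]. Theorem 4.1 lowers their bound for weakening to the optimal one.

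Our presentation resembles that of Montesi and Peressotti [MP21] in three respects: erasure to a transition system on hyperenvironments, disentanglement, and the reading of the bar as independence. Their bar is conjunctive, whereas Avron's is disjunctive. Accordingly, they disentangle derivations and we disentangle refutations. The proof of Lemma 3.3 is a saturation argument in the style of Lindenbaum and Hintikka.

The algebra in Theorem 3.5 is the phase construction of [OT99, GJ13], adapted to analytic hypersequent rules in [CGT17]. Using well-quasi-orders to make such algebras finite goes back at least to Blok and van Alten [BvA02]. That argument alone gives no bound on their size.

The induction on rank in Section 4 descends from Rackoff's bound for coverability [R78]. Lazić and Schmitz extended Rackoff's argument to lossy alternating branching counter systems [LS15], and later explained it in terms of vectors with $\omega$-coordinates [LS21]. Their Tower bound concerns rules with one conclusion, for which there is a least closed set, and it proceeds by bounding the heights of derivations. With several conclusions there need not be a least closed set. Lemma 4.3 instead starts from an arbitrary closed set and shrinks it across a gap in its thresholds.

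The hardness in Theorem 5.1 is inherited from [T23, GR24]. Our addition is the rule (d), which transfers it from deducibility to provability. Its effect resembles that of Baaz's projection $\Delta$ [B96], but it needs no new connective.

## 8 Conclusions

We have determined the worst-case complexity of three families of analytic hypersequent calculi. It is $\mathsf{Tower}$ with exchange and weakening, $\mathsf{Ack}$ with a knotted rule and weak exchange, and $\mathsf{HAck}$ with weakening alone. In each family the bound is attained by provability. For deducibility it is already attained by a sequent calculus, so hypersequent rules do not raise the worst case.

These bounds concern whole families, and individual logics can be much easier. It would be useful to know which analytic extensions of $\mathrm{FL_{ew}}$ have elementary provability. The subfamily with weakening and only weak exchange also deserves attention: our results place its worst case between $\mathsf{Tower}$ and $\mathsf{Ack}$ without deciding where it lies.
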